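\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newcommand{\eehz}{e^+e^-\to hZ}
\newcommand{\inab}{\,{\rm ab}^{-1}}
\newcommand{\tz}{\tilde c_{ZZ}}
\newcommand{\ta}{\tilde c_{Z\gamma}}
\newcommand{\vv}[1]{\mathbf{#1}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\st}{s_\theta}
\newcommand{\ct}{c_\theta}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\begin{center}
{\Large\bf The chiral memory of Higgsstrahlung}\\[4mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Circular Higgs factories will collide unpolarized beams, which limits their
sensitivity to interactions that distinguish left- from right-handed electrons
in $\eehz$. The electron chirality is however recorded in the spin of the $Z$,
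and can be read from hadronic decays in which the quark is told from the
antiquark. We show that the spin analyser of these decays can be learned and
calibrated on $Z$-pole data alone, and obtain in closed form the sensitivity of
three nearly optimal moments. With them, we tighten the twelve-parameter global
fit of Durieux, Grojean, Gu and Wang and extend it to the CP-violating $hZZ$ and
$hZ\gamma$ couplings. For published jet-tagging performance and a benchmark
effective efficiency of $10\%$, the marginalized reach on the CP-violating
$hZ\gamma$ coupling is $0.016$ at the FCC-ee. At the CEPC it is $0.024$, six
times better than the existing projection. Per event, the tag is a better probe
of this coupling than fully polarized beams without a tag. CP-conserving bounds
improve by up to $37\%$ in the original fit, but only slightly if triple gauge
couplings are very well constrained.
\end{abstract}

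{\small\tableofcontents}

\section{Introduction}

The LHC has established that the Higgs boson couples to heavy particles much as
the standard model (SM) predicts. It has said less about the Lorentz and CP
structure of these couplings, and little about the $hZ\gamma$ vertex. A circular
lepton collider such as the FCC-ee or the CEPC would produce millions of Higgs
bosons through Higgsstrahlung, $\eehz$. Its beams would not be longitudinally
polarized. Because the two electron chiralities have nearly opposite couplings
to the $Z$, the interference between photon and $Z$ exchange then almost cancels
in the rate.

Durieux, Grojean, Gu and Wang~\cite{DGGW} assessed these machines in a
twelve-parameter effective-field-theory (EFT) fit, and summarized the
constraints by a global determinant parameter (GDP). They assumed CP
conservation, used the angular asymmetries of leptonic $Z$
decays~\cite{Beneke,Craig}, and expected little from further observables. Later
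fits have added electroweak and top-quark data, optimal observables in $W$ pair
production, and loop effects~\cite{deBlas19,Snowmass,PBB,Armadillo}. CP violation
has mostly been studied separately, with leptonic $Z$ decays, for the
CEPC~\cite{Sha} and the FCC-ee~\cite{Atwal}. The $Z$ density
matrix~\cite{Stong,Rao} has recently been computed at one loop and used, with
leptonic and hadronic decays, to constrain the $hZZ$ vertex~\cite{Altomonte}.

Electrons and muons are poor analysers of the $Z$ vector polarization. The
information they give is proportional to $A_\ell^2\simeq0.02$, where $A_f$ is the
left-right asymmetry of the $Zf\bar f$ coupling. For down-type quarks,
$A_f^2\simeq0.87$. The idea of exploiting this is not ours. Hagiwara, Ishihara,
Kamoshita and Kniehl~\cite{HIKK} (see also Ref.~\cite{Dutta}) gave the general
angular distribution and showed numerically that identifying the $b$-quark
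charge helps to constrain $hZ\gamma$ couplings, though less than beam
polarization does. Jet-origin identification now separates quarks from
antiquarks for bottom, charm and strange flavors~\cite{Liang}.

We turn this idea into an input for global fits. We show that the analyser
requires no model of hadronization, derive its sensitivity analytically at any
energy, and bound the distance to the statistical optimum. We then obtain the
resulting constraints in a fourteen-parameter space. To our knowledge, they
include the strongest marginalized projection for the CP-violating $hZ\gamma$
coupling at a circular collider. No simulation is used. All numbers follow from
the formulae below, published inputs and stated benchmark assumptions.

Section~\ref{sec:eft} expresses the $Z$ spin state in terms of EFT parameters.
Section~\ref{sec:meas} constructs the observables. Results and comparisons are
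found in Section~\ref{sec:res}, and we conclude in Section~\ref{sec:con}. The
appendices contain the amplitudes, angular integrals, inputs, cross-checks and
intermediate numbers of the fit.

\section{Effective-field-theory framework}
\label{sec:eft}

We work at tree level and at linear order in dimension-six operators, with
massless electrons and an on-shell $Z$. We keep the twelve Higgs-basis parameters
of Ref.~\cite{DGGW} and add the two CP-odd ones that enter Higgsstrahlung:
\begin{equation}
\delta c_Z,\ c_{ZZ},\ c_{Z\square},\ c_{\gamma\gamma},\ c_{Z\gamma},\ c_{gg},\
\delta y_t,\ \delta y_c,\ \delta y_b,\ \delta y_\tau,\ \delta y_\mu,\
\lambda_Z;\qquad \tz,\ \ta .
\end{equation}
CP-odd operators do not contribute linearly to CP-even observables. Other CP-odd
operators can therefore be left free without changing our results.

Let the $Z$ move along $\hat{\vv z}$ with velocity $\beta$ and Lorentz factor
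$\gamma$. The electron direction is $\vv k=(\st,0,\ct)$, where $\st=\sin\theta$
and $\ct=\cos\theta$. An electron of chirality $\sigma=-1$ ($L$) or $+1$ ($R$)
produces a $Z$ whose rest-frame polarization vector is proportional to
\begin{equation}
\boldsymbol\psi_\sigma=
\begin{pmatrix}1+t_\sigma&-\epsilon_\sigma&0\\
\epsilon_\sigma&1+t_\sigma&0\\0&0&\gamma(1+\ell_\sigma)\end{pmatrix}
\frac1{\sqrt2}\begin{pmatrix}\ct\\ i\sigma\\-\st\end{pmatrix}.
\label{eq:psi}
\end{equation}
As shown in Appendix~\ref{app:def},
\begin{align}
t_\sigma&=d_\sigma+x\,(c_{ZZ}+K_\sigma c_{Z\gamma}),\qquad
\ell_\sigma=d_\sigma+\frac{x}{\gamma^2}\,(c_{ZZ}+K_\sigma c_{Z\gamma}),
\nonumber\\
d_\sigma&=\delta c_Z+\frac2{v^2}\left[c_W^2(s+m_Z^2)\,c_{Z\square}
+sK_\sigma c_{\gamma\square}\right],\qquad
\epsilon_\sigma=x\beta\,(\tz+K_\sigma\ta),
\label{eq:tle}
\end{align}
where $c_{\gamma\square}$ is a dependent coupling, $g_L=s_W^2-\frac12$,
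$g_R=s_W^2$, and
\begin{equation}
x=\frac{s+m_Z^2-m_h^2}{v^2},\qquad
K_\sigma=-\frac{s_W^2c_W^2}{g_\sigma}\Big(1-\frac{m_Z^2}{s}\Big).
\end{equation}

With unpolarized beams the two chiralities have weights
$w_\sigma=g_\sigma^2/(g_L^2+g_R^2)$. We write $A=w_L-w_R$ and
$X_\pm=w_LX_L\pm w_RX_R$ for any quantity $X_\sigma$. The unnormalized density
matrix
$\rho=\sum_\sigma w_\sigma\boldsymbol\psi_\sigma\boldsymbol\psi_\sigma^\dagger$
is specified by its real part $R$ and its spin vector
$S_k=i\varepsilon_{kij}\rho_{ij}$. A state $(\vv p_1+i\sigma\vv p_2)/\sqrt2$ with
real $\vv p_{1,2}$ has $R=(\vv p_1\vv p_1^T+\vv p_2\vv p_2^T)/2$ and
$\vv S=\sigma\,\vv p_1\times\vv p_2$. Equation~\eqref{eq:psi} thus gives
\begin{equation}
\vv S=-\big(\gamma\st(A+t_-+\ell_-),\ \gamma\st\,\epsilon_-,\ \ct(A+2t_-)\big).
\label{eq:S}
\end{equation}
In the SM, $R=(\vv u\vv u^T+\hat{\vv y}\hat{\vv y}^T)/2$ with
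$\vv u=(\ct,0,-\gamma\st)$. Its CP-odd corrections, and the shift of the rate that
follows from its trace, are
\begin{equation}
\delta R_{xy}=-\tfrac12\st^2\,\epsilon_+,\qquad
\delta R_{yz}=-\tfrac12\gamma\st\ct\,\epsilon_+,\qquad
\frac{\delta\sigma_{hZ}}{\sigma_{hZ}}=\frac{2(2t_++\gamma^2\ell_+)}{2+\gamma^2}.
\label{eq:R}
\end{equation}

The matrix $R$ depends only on $t_+,\ell_+,\epsilon_+$, and $\vv S$ only on
$t_-,\ell_-,\epsilon_-$. Since $K_-/K_+=1/(1-4s_W^2)\simeq15$, photon exchange
is visible mainly in $\vv S$. Contact $hZee$ interactions, which
Ref.~\cite{DGGW} takes to be removed by electroweak data, would only shift
$d_\sigma$. Our CP-odd bounds do not depend on that assumption.

\section{Measurements and fit}
\label{sec:meas}

We consider the following numbers $N_{hZ}$ of produced events.
\begin{itemize}
\item To update the fit of Ref.~\cite{DGGW}, we keep its run plans. These give
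$1.06\times10^6$ events at the $240$\,GeV CEPC, and $2.12\times10^6$ and
$3.4\times10^5$ events at the $240$ and $350$\,GeV FCC-ee. We add no observable
to the short CEPC run at $350$\,GeV.
\item To compare with recent studies, we use more recent plans. These give
$4\times10^6$ events at the CEPC ($20\inab$)~\cite{Liang}, and $2.2\times10^6$
and $3.7\times10^5$ events at the $240$ and $365$\,GeV FCC-ee~\cite{DelVecchio}.
\end{itemize}

\subsection{Hadronic $Z$ decays as a polarimeter}
\label{sec:pol}

Let $X$ denote the identities and rest-frame momenta of the observed $Z$ decay
products. In this subsection $\rho$ is normalized to unit trace. The distribution
of $X$ is linear in $\rho$, so it can be written as
\begin{equation}
p(X|\rho)=3p_0(X)\left[\Tr\big(D(X)R\big)+\tfrac12\vv H(X)\cdot\vv S\right].
\label{eq:decay}
\end{equation}
Here $p_0$ is the distribution for an unpolarized $Z$, and $D$ is real and
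symmetric with unit trace. The vector $\vv H$ is the analogue of the polarimeter
vector of $\tau$ decays~\cite{Kuhn}. Equation~\eqref{eq:decay} includes QCD
radiation and hadronization exactly.

Take any vector $\vv V(X)$ that rotates with the event, and let $\E_0$ be the
average with $p_0$. The tensor $\E_0[V_iD_{jk}]$ is rotation invariant and
symmetric in $j,k$, so it vanishes. The tensor $\E_0[V_iH_j]$ is proportional to
$\delta_{ij}$. Hence
\begin{equation}
\E[\vv V]=-\tfrac12\alpha\,\vv S,\qquad \alpha=-\E_0[\vv V\cdot\vv H].
\label{eq:alpha}
\end{equation}
All strong-interaction effects are contained in the single number $\alpha$. The
Cauchy--Schwarz inequality gives $\alpha^2/\E_0[\vv V^2]\le\E_0[\vv H^2]$, so
this analysing power is largest for $\vv V\propto\vv H$.

Both $\alpha$ and $\vv H$ can be measured at the $Z$ pole. Up to calculable QED
and photon-exchange corrections, the state there has $R=(1-\vv k\vv k^T)/2$ and
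$\vv S=-A_e\vv k$. Equation~\eqref{eq:alpha} then determines $\alpha$. To find
$\vv H$, rotate each event at random together with its beam direction, so that
$\vv k$ is uniformly distributed. The joint density of $X$ and $\vv k$ is
$\frac32p_0\,(1-\vv k^TD\vv k-A_e\vv H\cdot\vv k)$. Its average over $\vv k$ is
$p_0$, and its first moment in $\vv k$ is $-p_0A_e\vv H/2$. Therefore
\begin{equation}
\alpha=\frac2{A_e}\,\E_{\rm pole}[\vv V\cdot\vv k],\qquad
\vv H(X)=-\frac2{A_e}\,\E_{\rm pole}[\vv k\,|\,X].
\label{eq:learn}
\end{equation}
A conditional mean minimizes the mean squared error. The best analyser is thus
the least-squares prediction of the electron beam direction from the decay
products. As in classification without labels~\cite{CWoLa}, it can be trained on
data, here on a sample of order $10^{12}$ events.

These statements are exact at particle level. A real detector adds acceptance
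and boost corrections. Reference~\cite{Liang} finds consistent tagging
performance at the $Z$ pole and at $240$\,GeV.

\subsection{Angular moments}
\label{sec:mom}

For projections we treat the decay as two massless jets. Let $\vv n$ be the
rest-frame direction of the jet tagged as the quark. In each tag category, let
$\tau$ be the average of $\pm A_f$, with the plus sign when the assignment is
correct. Untagged events have $\tau=0$. Then $\vv V=-\vv H=\tau\vv n$, and
$\alpha$ equals
\begin{equation}
a^2\equiv\E[\tau^2].
\end{equation}
We take the tag probabilities to be independent of the angles. We write
$\langle\cdot\rangle$ for the uniform average over $\ct$ and $\vv n$, combined
with the average over tag categories.

The event density is proportional to
$\Tr R-\vv n^TR\,\vv n-\tau\,\vv S\cdot\vv n$. Normalized to the SM rate, it is
\begin{equation}
f=\frac{9}{2(2+\gamma^2)}\Big[q+\delta q+A\,O
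+\tau\big(\gamma\st n_x(t_-+\ell_-)+2\ct n_z\,t_-\big)
+\gamma\epsilon_-Y+\epsilon_+W\Big].
\label{eq:f}
\end{equation}
Here $2q=1+\vv u^2-(\vv u\cdot\vv n)^2-n_y^2$. The term $\delta q$ is linear in
$t_+$ and $\ell_+$, and is even under both $\vv n\to-\vv n$ and $n_y\to-n_y$.
The three observables are
\begin{equation}
O=\tau\,(\gamma\st n_x+\ct n_z),\qquad
Y=\tau\,\st n_y,\qquad
W=\st n_y\,(\st n_x+\gamma\ct n_z).
\end{equation}
Only $O$ and $Y$ require the tag. Under CP, $\vv k$ and $\vv n$ are unchanged
while $\hat{\vv z}$ is reversed. Since
$\st n_y=\vv n\cdot(\hat{\vv z}\times\vv k)$, both $Y$ and $W$ are CP odd. For a
CP-symmetric selection, CP-conserving backgrounds and loop corrections cannot
give them a mean.

Using the integrals of Appendix~\ref{app:int}, the means per event are
\begin{equation}
\E[O]=\frac{a^2(2\gamma^2+1)}{2(2+\gamma^2)}\,\cA,\qquad
\E[Y]=\frac{a^2\gamma}{2+\gamma^2}\,\epsilon_-,\qquad
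\E[W]=\frac{4+\gamma^2}{25(2+\gamma^2)}\,\epsilon_+,
\label{eq:means}
\end{equation}
where
\begin{equation}
\cA=A+\frac{2[(\gamma^2+1)t_-+\gamma^2\ell_-]}{2\gamma^2+1}
-A\,\frac{\delta\sigma_{hZ}}{\sigma_{hZ}}.
\label{eq:calA}
\end{equation}
When $t_\sigma=\ell_\sigma$, $\cA$ is the left-right asymmetry of Higgsstrahlung,
here measured without polarized beams. By Eq.~\eqref{eq:alpha}, the first two
relations in Eq.~\eqref{eq:means} hold for any analyser, beyond the two-jet
approximation, with $\tau\vv n\to\vv V$ and $a^2\to\alpha$.

Dividing each squared slope by the corresponding second moment in
Eq.~\eqref{eq:second} gives the precision reached with $N$ events:
\begin{equation}
(\Delta\cA)^{-2}=Na^2\eta_O,\qquad
(\Delta\epsilon_-)^{-2}=Na^2\eta_Y,\qquad
(\Delta\epsilon_+)^{-2}=N\eta_W,
\label{eq:err}
\end{equation}
\begin{gather}
\eta_O=\frac{25(2\gamma^2+1)^2}{8(2+\gamma^2)(4+7\gamma^2+4\gamma^4)},\qquad
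\eta_Y=\frac{25\gamma^2}{(2+\gamma^2)(7+8\gamma^2)},\nonumber\\
\eta_W=\frac{49(4+\gamma^2)^2}{25(2+\gamma^2)(64+103\gamma^2+8\gamma^4)}.
\label{eq:eta}
\end{gather}
We have dropped $\E[O]^2$ from the variance of $O$, a conservative $0.2\%$
effect. The moment $O$ is uncorrelated with the other two. For our inputs, the
correlation of $Y$ and $W$ is below $0.04$. Neglecting it changes no uncertainty
by more than $2\%$.

These simple moments are close to the optimal observables~\cite{Atwood,Diehl}.
Consider a deformation of the SM density $f_0$ along $G=O$, $Y$ or $W$. Its Fisher
information is $I=\langle G^2/f_0\rangle$, while the moment of $G$ yields
$I_G=\langle G^2\rangle^2/\langle G^2f_0\rangle$. Resolve $\vv n$ along the
orthogonal directions $\vv u$, $\hat{\vv y}$ and $\vv m=\vv u\times\hat{\vv y}$.
Then
\begin{equation}
2q=n_u^2+\vv u^2n_y^2+(1+\vv u^2)n_m^2,\qquad O=\tau|\vv u|n_m,\qquad
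1\le\vv u^2\le\gamma^2 .
\end{equation}
It follows that $1\le2q\le1+\gamma^2$, and that $2q\ge1+\vv u^2n_m^2\ge2|O|$.
Averaging over $\vv n\to-\vv n$ turns $q+AO$ into $q$, and $1/(q+AO)$ into
$q/(q^2-A^2O^2)\le1/[(1-A^2)q]$. Next, the range of $q$ implies
$2q+(1+\gamma^2)/(2q)\le2+\gamma^2$. We average this with weight $G^2$ and apply
the inequality of arithmetic and geometric means, as in the proof of
Kantorovich's inequality. The result is
\begin{equation}
\frac{I}{I_G}\le\frac{(2+\gamma^2)^2}{4(1+\gamma^2)}\,\frac1{1-A^2}.
\label{eq:kant}
\end{equation}
The last factor is absent for untagged samples. Along these three directions, no
other use of the same angles and tags can reduce the errors by more than a factor
of $1.10$ at $240$\,GeV, or $1.32$ at $365$\,GeV.

\subsection{Tagging and event selection}
\label{sec:inputs}

We count an event as tagged only if both jets are assigned the same flavor ($b$,
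$c$ or $s$) and opposite charges. With the performance reported in
Ref.~\cite{Liang}, Appendix~\ref{app:in} gives the benchmark
\begin{equation}
a^2=0.17 .
\end{equation}
Single tags, up and down quarks, and $\tau$ leptons are left unused.

We assume uniform acceptance and correct jet pairing. We also assume that the
backgrounds have a known mean of $O$ and the same second moments as the signal.
With $N_S$ signal and $N_B$ background events, Eq.~\eqref{eq:err} then holds for
$N=N_S^2/(N_S+N_B)$. This is also the inverse squared relative precision of a
rate measurement on the same sample.

The projected precisions on $\sigma_{hZ}\times{\rm BR}(h\to b\bar b)$ are
$0.21\%$ at the FCC-ee~\cite{DelVecchio} and $0.27\%$ at the CEPC with
$5.6\inab$~\cite{Zhu}. They correspond to $N/N_{hZ}=10\%$ and $12\%$. These are
averages over $Z$ decay modes. The four-jet mode has the largest background,
while other Higgs decays would add events. We adopt
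\begin{equation}
N_{\rm had}=0.70\,\xi\,N_{hZ},\qquad \xi=0.10,
\end{equation}
and vary this benchmark in Section~\ref{sec:var}. For electrons and muons we take
$a=0.15$ and $N_{\rm lep}=0.025\,N_{hZ}$, as implied by the $240$\,GeV yields of
Ref.~\cite{Atwal}. The same fractions are used at all energies.

\subsection{Global fit}

At linear order the CP-even and CP-odd fits decouple. The hadronic measurements
of $\cA$ are normalized to the event count, and we treat them as independent of
the inputs of Ref.~\cite{DGGW}. Let $C$ be the covariance matrix published there.
Let the columns of $U$ be the gradients of $\cA$ at each energy, and let $\Sigma$
be the diagonal matrix of the $(\Delta\cA)^2$. The new covariance matrix is
$C'=(C^{-1}+U\Sigma^{-1}U^T)^{-1}$, that is,
\begin{equation}
C'=C-CU(\Sigma+U^TCU)^{-1}U^TC,\qquad
\frac{\rm GDP'}{\rm GDP}=\det\big(1+\Sigma^{-1}U^TCU\big)^{-1/2n}.
\label{eq:update}
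\end{equation}
Here ${\rm GDP}=(\det C)^{1/2n}$ for $n$ parameters. The same update applies to
any other linear fit. The inverse covariance matrix of $(\tz,\ta)$ is
\begin{equation}
F=\sum_{\rm samples}N(x\beta)^2\left[
\eta_W\begin{pmatrix}1&K_+\\K_+&K_+^2\end{pmatrix}
+a^2\eta_Y\begin{pmatrix}A^2&AK_-\\AK_-&K_-^2\end{pmatrix}\right].
\label{eq:F}
\end{equation}

\section{Results}
\label{sec:res}

Table~\ref{tab:main} shows the fourteen-parameter fit for the run plans of
Ref.~\cite{DGGW}. Without additional luminosity, the uncertainty on $\delta c_Z$
falls by $37\%$ at the CEPC and by $22\%$ at the FCC-ee. That on $c_{ZZ}$ falls by
$15\%$ and $25\%$. At both machines, the allowed volume of the original
twelve-dimensional space is halved. The two CP-odd couplings, previously set to
zero, are now constrained.

\begin{table}[ht]\centering\small
\begin{tabular}{|l|cccccc|cc|c|}\hline
&$\delta c_Z$&$c_{ZZ}$&$c_{Z\square}$&$\delta y_b$&$\delta y_\tau$&$\lambda_Z$
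&$\tz$&$\ta$&GDP\\\hline
CEPC, Ref.~\cite{DGGW}&4.85&7.01&3.28&5.59&7.69&1.61&--&--&7.7\\
CEPC, this work&3.1&5.9&3.3&4.6&6.8&1.6&28&47&7.2\\\hline
FCC-ee, Ref.~\cite{DGGW}&2.16&4.66&1.71&3.59&4.90&1.01&--&--&5.4\\
FCC-ee, this work&1.7&3.5&1.5&3.3&4.7&0.88&13&18&5.1\\\hline
\end{tabular}
\caption{Marginalized one-sigma reach in units of $10^{-3}$, including the LHC and
LEP inputs of Ref.~\cite{DGGW}. The six bounds not shown change by less than
$4\%$. The GDP refers to the twelve CP-even parameters.}
\label{tab:main}
\end{table}

With the more recent run plans, the marginalized one-sigma CP-odd reach is
\begin{align}
\text{FCC-ee:}&\qquad\Delta\tz=0.012,\qquad\Delta\ta=0.016,\nonumber\\
\text{CEPC:}&\qquad\Delta\tz=0.014,\qquad\Delta\ta=0.024.
\label{eq:main}
\end{align}
The SM $h\to Z\gamma$ amplitude corresponds to a coupling of magnitude
$0.059$~\cite{DGGW}. The FCC-ee would therefore determine a phase induced in this
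amplitude by heavy new physics, including its sign, to about $16^\circ$.

\subsection{Impact of the various measurements}

Table~\ref{tab:steps} separates the effect of a larger sample from that of the
tag. Untagged hadronic decays improve only $\tz$. Tagging the same events reduces
the uncertainty on $\ta$ by a factor of $4.7$, which would otherwise take more
than twenty times the luminosity.

\begin{table}[ht]\centering
\begin{tabular}{|l|ccc|}\hline
$Z$ decays used&$\Delta\tz$&$\Delta\ta$&CP-odd GDP\\\hline
electrons and muons&0.024&0.077&0.042\\
adding untagged hadrons&0.013&0.077&0.030\\
adding the tag&0.012&0.016&0.014\\\hline
\end{tabular}
\caption{Marginalized one-sigma reach of the FCC-ee runs at $240$ and $365$\,GeV.}
\label{tab:steps}
\end{table}

The $365$\,GeV run contributes more than its event count suggests. The factor
$(x\beta)^2$ is nineteen times larger than at $240$\,GeV, while $\eta_Y$ is only
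$20\%$ smaller. The $240$\,GeV run alone gives $\Delta\ta=0.033$.

\subsection{Impact of beam polarization}

A reversible effective beam polarization $P$ measures the left-right asymmetry
with an information of about $P^2$ per event. The tag gives $a^2\eta_O=0.105$ at
$240$\,GeV, equivalent to $P\simeq32\%$. Polarized beams thus keep their
advantage in the CP-even sector.

The ordering is reversed in the CP-odd sector. With fully polarized beams and no
tag, $W$ measures $\epsilon_L$ and $\epsilon_R$ separately. For $N_L+N_R=N$,
\begin{equation}
(\Delta\epsilon_-)^2=\frac1{\eta_W}\Big(\frac{w_L^2}{N_L}+\frac{w_R^2}{N_R}\Big)
\ge\frac1{N\eta_W}.
\end{equation}
By Eq.~\eqref{eq:kant}, even optimal observables then give an information per
event of at most $0.093$ at $240$\,GeV and $0.065$ at $365$\,GeV. Unpolarized
beams with the tag give $a^2\eta_Y=0.096$ and $0.077$. The reversal relative to
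Ref.~\cite{HIKK} comes from the progress in tagging.

Polarized colliders gain too. Setting $A=\pm1$ in Eq.~\eqref{eq:second} and
keeping the correlation of $Y$ and $W$, the tag reduces $\Delta\epsilon_\sigma$
by factors of $1.3$ and $1.6$ at these two energies.

\subsection{Impact of the experimental assumptions}
\label{sec:var}

The new information is proportional to $\xi a^2$. Larger backgrounds, mispaired
jets and gluon radiation would all lower this product. If it is halved, the FCC-ee
reach on $\ta$ becomes $0.023$, and the CEPC reach on $\delta c_Z$ in
Table~\ref{tab:main} becomes $3.5\times10^{-3}$. If it is divided by four, they
become $0.031$ and $3.9\times10^{-3}$. Both remain better than the untagged
values, $0.077$ and $4.85\times10^{-3}$. The advantage over fully polarized
beams is narrower, and would not survive such losses.

The calibration requirement is mild. A $1\%$ error on $\alpha$ shifts $\cA$ by
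about $1.5\times10^{-3}$, against a statistical error of $8\times10^{-3}$ or more.
It merely rescales the CP-odd bounds. The CP-even measurement also requires the
one-loop SM value of $\cA$ and the subtraction of background asymmetries. We have
not estimated the associated uncertainties.

Quadratic EFT terms are negligible in the CP-odd moments, as
$|\epsilon_\sigma|$ is at most a few percent within our bounds. A value
$\ta=0.016$ would however raise the $h\to Z\gamma$ width by about $8\%$. A fit
beyond linear order would therefore couple the two sectors through this decay.

\subsection{Comparison with previous analyses}

For the CEPC with $20\inab$, Ref.~\cite{Sha} finds $\ta\in[-0.16,0.14]$ and
$\tz\in[-0.03,0.03]$ at one sigma. Equation~\eqref{eq:main} improves on these by
factors of six and two, at the same energy and luminosity.

For the FCC-ee, Ref.~\cite{Atwal} bounds three Warsaw-basis operators, one at a
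time, using leptonic final states at $240$\,GeV. Two of its limits are driven by
interference with boson fusion in the $e^+e^-h$ channel, an effect not included
in Table~\ref{tab:steps}. Our hadronic sample is disjoint from theirs, so the
inverse variances add. Table~\ref{tab:warsaw} shows that all three limits
improve. The factors are $1.1$ to $1.8$ at $240$\,GeV, and $1.4$ to $2.8$ once
hadronic decays at $365$\,GeV are included.

\begin{table}[ht]\centering
\begin{tabular}{|l|ccc|}\hline
&$C_{\tilde W}$&$C_{\tilde B}$&$C_{\tilde WB}$\\\hline
Ref.~\cite{Atwal}, leptons, $240$\,GeV&0.13&0.07&0.12\\\hline
hadrons, $240$\,GeV&0.088&0.15&0.18\\
\quad combined with Ref.~\cite{Atwal}&0.073&0.063&0.10\\\hline
hadrons, $240$ and $365$\,GeV&0.049&0.075&0.10\\
\quad combined with Ref.~\cite{Atwal}&0.046&0.051&0.078\\\hline
\end{tabular}
\caption{Individual $95\%$ CL limits at the FCC-ee, in TeV$^{-2}$.}
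\label{tab:warsaw}
\end{table}

There are two respects in which we add little to recent work. First, the tag
hardly affects $\tz$ taken alone. The bound of Ref.~\cite{Altomonte} on the $hZZ$
vertex corresponds to $\Delta\tz=0.006$, which is tighter than ours.
Equation~\eqref{eq:F} gives that value for $N\simeq0.4\,N_{hZ}$, about four times
our benchmark. With such a sample, the tag would give $\Delta\ta\simeq0.007$.

Second, recent CP-even fits~\cite{Snowmass,PBB,Armadillo} extract much more from
$W$ pair production than Ref.~\cite{DGGW} did, and so already constrain the
direction that $\cA$ probes. The gains of Table~\ref{tab:main} should not be
applied to them. We have not redone these fits, but the limit of vanishing
anomalous triple gauge couplings is simple. There,
$c_{Z\square}=c_{\gamma\square}=0$, and $\cA$ essentially measures $c_{Z\gamma}$.
The FCC-ee reach from $\cA$ alone is $\Delta c_{Z\gamma}=0.0069$, or $12\%$ of the
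SM amplitude. Combined with the $4.3\%$ expected from the decay rate~\cite{FSR},
this gives $4.0\%$.

\section{Conclusions}
\label{sec:con}

Tagged hadronic $Z$ decays give an unpolarized collider access to the electron
chirality in Higgsstrahlung. The analyser and its calibration follow from
$Z$-pole data through Eq.~\eqref{eq:learn}. Three moments, with the closed-form
sensitivities of Eq.~\eqref{eq:eta}, can then be added to any linear global fit.

With our benchmarks, they halve the allowed volume in the fit of Ref.~\cite{DGGW}
and remove its assumption of CP conservation. The main advance over current
projections is in the CP-odd sector. The $hZ\gamma$ coupling $\ta$ would be
measured to between a quarter and a half of the SM loop amplitude. This direct
measurement complements electric dipole moments, which are far more sensitive but
constrain sums of contributions from many operators.

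Our numerical results are estimates based on published tagging performance and an
assumed efficiency. A detector-level study of the tag in four-jet events is
needed to fix the product $\xi a^2$. It would also be useful to include $\cA$ in
loop-level fits, where operators coupling electrons to top quarks contribute
differently to the two chiralities.

\appendix

\section{Effective-field-theory parameter definitions}
\label{app:def}

With $g_Z^2=g^2+g'^2=4m_Z^2/v^2$, the relevant interactions are
\begin{align}
\mathcal L=\frac hv\Big[&(1+\delta c_Z)m_Z^2Z_\mu Z^\mu
+c_{Z\square}\,g^2Z_\mu\partial_\nu Z^{\mu\nu}
+c_{\gamma\square}\,gg'Z_\mu\partial_\nu A^{\mu\nu}\nonumber\\
&+\frac{g_Z^2}4Z_{\mu\nu}\big(c_{ZZ}Z^{\mu\nu}+\tz\tilde Z^{\mu\nu}\big)
+\frac{eg_Z}2Z_{\mu\nu}\big(c_{Z\gamma}A^{\mu\nu}+\ta\tilde A^{\mu\nu}\big)\Big],
\end{align}
where $\tilde Z^{\mu\nu}=\frac12\varepsilon^{\mu\nu\rho\sigma}Z_{\rho\sigma}$.
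Gauge invariance fixes~\cite{DGGW}
\begin{equation}
c_{\gamma\square}=\frac{2c_W^2c_{Z\square}+c_{ZZ}-s_W^2c_W^2c_{\gamma\gamma}}
{c_W^2-s_W^2}-c_{Z\gamma}.
\label{eq:cgb}
\end{equation}

In the center-of-mass frame, the virtual boson has momentum $Q=(\sqrt s,\vv 0)$
and the $Z$ has $p=E(1,0,0,\beta)$. The electron current $j$ is spatial and
proportional to $(\ct,i\sigma,-\st)$. Let $\zeta$ be the conjugate polarization
four-vector of the $Z$. The SM vertex is $(2m_Z^2/v)\,j\cdot\zeta$. For a
longitudinal $Z$, $j\cdot\zeta=-\gamma j_z$, which gives the factor $\gamma$ in
Eq.~\eqref{eq:psi}. The other vertices contribute as follows.
\begin{itemize}
\item The $c_{Z\square}$ vertex is $(g^2/v)(s+m_Z^2)\,j\cdot\zeta$.
\item The $c_{ZZ}$ vertex is
$(g_Z^2/v)[(Q\cdot p)(j\cdot\zeta)-(Q\cdot\zeta)(p\cdot j)]$. The bracket equals
$\sqrt sE\,j\cdot\zeta$ for transverse states, and
$\sqrt sE\,j\cdot\zeta/\gamma^2$ for the longitudinal one. Relative to the SM,
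these give $x=2\sqrt sE/v^2$ and $x/\gamma^2$.
\item For $\tz$, the bracket becomes
$\pm\sqrt sE\beta\,(\vv j\times\boldsymbol\zeta)_z$. This gives the antisymmetric
entries of Eq.~\eqref{eq:psi}. The sign depends on the convention for
$\varepsilon^{0123}$ and affects no bound.
\item Photon exchange replaces $g_Zg_\sigma/(s-m_Z^2)$ by $-e/s$, and $g_Z^2$ by
$eg_Z$ in the vertex. The product of the two ratios is $K_\sigma$. The
$c_{\gamma\square}$ vertex is $(eg_Z/v)\,s\,j\cdot\zeta$.
\end{itemize}
Summing these terms gives Eq.~\eqref{eq:tle}.

The coefficients in Table~\ref{tab:warsaw} multiply
$\Phi^\dagger\Phi\,W^i_{\mu\nu}\tilde W^{i\mu\nu}$,
$\Phi^\dagger\Phi\,B_{\mu\nu}\tilde B^{\mu\nu}$ and
$\Phi^\dagger\sigma^i\Phi\,\tilde W^i_{\mu\nu}B^{\mu\nu}$. Rotating to mass
eigenstates gives
\begin{align}
\tz&=\frac{4v^2}{g_Z^2}\big(c_W^2C_{\tilde W}+s_W^2C_{\tilde B}
+s_Wc_WC_{\tilde WB}\big),\nonumber\\
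\ta&=\frac{4v^2}{g_Z^2}\Big(C_{\tilde W}-C_{\tilde B}
-\frac{c_W^2-s_W^2}{2s_Wc_W}C_{\tilde WB}\Big).
\label{eq:warsaw}
\end{align}

\section{Angular integrals}
\label{app:int}

The uniform average of a product of two, four or six components of $\vv n$ is the
sum over pairings of Kronecker deltas, divided by $3$, $15$ or $105$. We also
need
\begin{equation}
\langle\st^2\rangle=\tfrac23,\quad\langle\ct^4\rangle=\tfrac15,\quad
\langle\st^2\ct^2\rangle=\tfrac2{15},\quad\langle\st^4\rangle=\tfrac8{15},\quad
\langle\st^4\ct^2\rangle=\tfrac8{105}.
\end{equation}
Write $O=\tau\,\vv m\cdot\vv n$ and $W=\st n_y\,\vv r\cdot\vv n$, with
$\vv m=(\gamma\st,0,\ct)$ and $\vv r=(\st,0,\gamma\ct)$. These vectors satisfy
\begin{gather}
\vv m^2=\vv u^2,\qquad\vv m\cdot\vv u=0,\qquad\vv m\cdot\vv r=\gamma,\nonumber\\
\vv u\cdot\vv r=(1-\gamma^2)\st\ct,\qquad
\vv u^2\vv r^2=\gamma^2+(\vv u\cdot\vv r)^2 .
\end{gather}
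The means in Eq.~\eqref{eq:means} follow from Eq.~\eqref{eq:f} with
$\langle\st^2n_x^2\rangle=\langle\st^2n_y^2\rangle=2/9$,
$\langle\ct^2n_z^2\rangle=1/9$ and $\langle W^2\rangle=(8+2\gamma^2)/225$. All
cross terms vanish by reflection of a component of $\vv n$.

For the second moments, averaging over $\vv n$ alone gives
$\langle n_in_jq\rangle_{\vv n}=(4\delta_{ij}\Tr R-2R_{ij})/15$. Hence
\begin{equation}
\langle(\vv m\cdot\vv n)^2q\rangle_{\vv n}=\frac{2\vv u^2(1+\vv u^2)}{15},\qquad
\langle n_y^2q\rangle_{\vv n}=\frac{1+2\vv u^2}{15}.
\end{equation}
Similarly, $\langle W\st n_y\,\vv m\cdot\vv n\rangle_{\vv n}=\gamma\st^2/15$, and
\begin{align}
\langle W^2q\rangle_{\vv n}
&=\frac{\st^2}2\left[\frac{(1+\vv u^2)\vv r^2}{15}
-\frac{\vv u^2\vv r^2+2(\vv u\cdot\vv r)^2}{105}-\frac{\vv r^2}{35}\right]
\nonumber\\
&=\frac{\st^2}{105}\left[2\vv r^2+3\gamma^2+2(\vv u\cdot\vv r)^2\right].
\end{align}
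Averaging over $\ct$ and including the prefactor of Eq.~\eqref{eq:f}, we obtain
in the SM
\begin{align}
\E[O^2]&=\frac{2a^2(4+7\gamma^2+4\gamma^4)}{25(2+\gamma^2)},&
\E[Y^2]&=\frac{a^2(7+8\gamma^2)}{25(2+\gamma^2)},\nonumber\\
\E[W^2]&=\frac{64+103\gamma^2+8\gamma^4}{1225(2+\gamma^2)},&
\E[YW]&=\frac{a^2A\gamma}{5(2+\gamma^2)}.
\label{eq:second}
\end{align}

\section{Measurement inputs}
\label{app:in}

Reference~\cite{Liang} gives per-jet flavor efficiencies $e_f$ and charge flip
rates $\omega_f$ from a full CEPC simulation with ideal identification of leptons
and charged hadrons. We use them for both colliders and treat the two jets as
independent. A same-flavor, opposite-charge tag then has efficiency and dilution
factor
\begin{equation}
e_f^{(2)}=e_f^2\left[(1-\omega_f)^2+\omega_f^2\right],\qquad
\mathcal D_f=\frac{1-2\omega_f}{(1-\omega_f)^2+\omega_f^2}.
\end{equation}
Let $r_f$ be the share of flavor $f$ in hadronic $Z$ decays. We assign each
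category a flavor purity $P_f$, and take the contamination to carry no asymmetry.
The category then holds a fraction $r_fe_f^{(2)}/P_f$ of the events and has
$\tau=P_f\mathcal D_fA_f$. Thus $a^2=\sum_fr_fe_f^{(2)}P_f\mathcal D_f^2A_f^2$,
with the terms listed in Table~\ref{tab:tag}. The purities are our assumptions.
They correspond to average per-jet mistag rates of $8\%$, $11\%$ and $18\%$ from
the other flavors.

\begin{table}[ht]\centering
\begin{tabular}{|c|cc|cc|ccc|c|}\hline
$f$&$r_f$&$A_f$&$e_f$&$\omega_f$&$e_f^{(2)}$&$\mathcal D_f$&$P_f$
&term in $a^2$\\\hline
$b$&0.216&0.935&0.92&0.19&0.586&0.896&0.98&0.0870\\
$c$&0.172&0.667&0.79&0.07&0.543&0.989&0.95&0.0386\\
$s$&0.220&0.935&0.67&0.17&0.322&0.919&0.85&0.0445\\\hline
\end{tabular}
\caption{Inputs for the hadronic analysing power.}
\label{tab:tag}
\end{table}

\section{Numerical expressions for the observables}
\label{app:num}

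The inputs of Ref.~\cite{DGGW} give $v=246.22$\,GeV, $m_Z=91.1876$\,GeV,
$m_h=125.09$\,GeV, $s_W^2=0.2336$ and $A=0.1308$. Energy-dependent factors are
listed in Table~\ref{tab:kin}.

\begin{table}[ht]\centering
\begin{tabular}{|c|ccccc|ccc|}\hline
$\sqrt s$ [GeV]&$\gamma^2$&$x$&$x\beta$&$K_+$&$K_-$&$\eta_O$&$\eta_Y$&$\eta_W$
\\\hline
240&1.319&0.829&0.408&0.0401&0.610&0.617&0.566&0.0782\\
350&3.255&1.900&1.581&0.0437&0.665&0.485&0.469&0.0406\\
365&3.577&2.077&1.763&0.0439&0.669&0.464&0.450&0.0377\\\hline
\end{tabular}
\caption{Kinematic factors and sensitivities.}
\label{tab:kin}
\end{table}

Equations~\eqref{eq:tle}, \eqref{eq:calA} and \eqref{eq:cgb} give, at $240$,
$350$ and $365$\,GeV,
\begin{equation}
\cA-A=\begin{pmatrix}4.32\\10.06\\11.01\end{pmatrix}c_{ZZ}
+\begin{pmatrix}6.61\\15.32\\16.76\end{pmatrix}c_{Z\square}
-\begin{pmatrix}0.77\\1.79\\1.96\end{pmatrix}c_{\gamma\gamma}
-\begin{pmatrix}1.38\\3.57\\3.94\end{pmatrix}c_{Z\gamma}.
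\label{eq:num}
\end{equation}
For vanishing anomalous triple gauge couplings,
$c_{ZZ}=0.533\,c_{Z\gamma}+0.179\,c_{\gamma\gamma}$. The shift is then
$0.92\,c_{Z\gamma}$ at $240$\,GeV and $1.93\,c_{Z\gamma}$ at $365$\,GeV, with a
negligible dependence on $c_{\gamma\gamma}$.

We have compared our formulae with three published results.
\begin{itemize}
\item At $250$\,GeV, Eq.~\eqref{eq:R} gives unpolarized rate coefficients
$(1.58,3.58,0.064,0.17)$ for
$(c_{ZZ},c_{Z\square},c_{Z\gamma},c_{\gamma\square})$. Reference~\cite{DGGW}
quotes $(1.6,3.5,0.060,0.16)$.

\item Reference~\cite{HIKK} uses optimal observables with $m_h=120$\,GeV,
$s_W^2=0.2312$ and $10\,{\rm fb}^{-1}$ at $250$\,GeV. This gives $2600$ events,
$80\%$ of them with a visible $Z$ decay, and $\eta_W=0.0706$, $\eta_Y=0.563$. Up
to sign conventions, its couplings enter as
$\epsilon_+=7.99\,\tilde b_Z+0.44\,\tilde b_\gamma$ and
$\epsilon_-=1.20\,\tilde b_Z+5.81\,\tilde b_\gamma$. With the three charged
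leptons as analysers, $Na^2=5.9$. We find errors $(0.012,0.096)$ on
$(\tilde b_Z,\tilde b_\gamma)$ and a correlation of $-0.47$. The published values
are $(0.012,0.094)$ and $-0.46$. Identifying the charge in $20\%$ of $b\bar b$
decays gives $Na^2=75$ and $\Delta\tilde b_\gamma=0.027$, against the published
$0.026$.

\item The yields of Ref.~\cite{Sha} for $5.6\inab$ give
$N_{\rm lep}=1.5\times10^4$. Equation~\eqref{eq:F} then gives individual errors of
$0.07$ on $\tz$ and $0.29$ on $\ta$. The published intervals are $[-0.06,0.06]$
and $[-0.30,0.27]$.
\end{itemize}

\section{Numerical results of the global fit}
\label{app:fit}

We build $C$ from the uncertainties and correlation matrices in Appendix~E of
Ref.~\cite{DGGW}, and $U$ from Eq.~\eqref{eq:num}. Since these correlations are
given to two digits, we quote two digits in Table~\ref{tab:main}. In units of
$10^{-6}$, the CEPC has $U^TCU=437$ and $\Sigma=128$, and the FCC-ee has
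\begin{equation}
U^TCU=\begin{pmatrix}110.7&260.4\\260.4&614.1\end{pmatrix},\qquad
\Sigma=\begin{pmatrix}64.2&0\\0&510\end{pmatrix}.
\end{equation}
Let $y_i$ be row $i$ of $CU$ divided by $\sqrt{C_{ii}}$, as listed in
Table~\ref{tab:y}. Equation~\eqref{eq:update} gives
$C'_{ii}/C_{ii}=1-y_i(\Sigma+U^TCU)^{-1}y_i^T$. The determinant in that equation
is $4.4$ for the CEPC and $3.9$ for the FCC-ee.

\begin{table}[ht]\centering
\begin{tabular}{|l|cccccc|}\hline
&$\delta c_Z$&$c_{ZZ}$&$c_{Z\square}$&$\delta y_b$&$\delta y_\tau$&$\lambda_Z$
\\\hline
CEPC, $240$\,GeV&$-18.47$&12.68&2.16&$-13.77$&$-10.97$&$-1.65$\\
FCC-ee, $240$\,GeV&$-7.76$&8.16&$-5.21$&$-4.51$&$-3.73$&$-6.06$\\
FCC-ee, $350$\,GeV&$-17.77$&18.67&$-12.02$&$-10.16$&$-8.42$&$-14.15$\\\hline
\end{tabular}
\caption{Components of $y_i$ in units of $10^{-3}$.}
\label{tab:y}
\end{table}

For the recent FCC-ee run plan, the hadronic $W$ and $Y$ contributions to
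Eq.~\eqref{eq:F} are, in that order,
\begin{align}
F_{240}&=\begin{pmatrix}2001&80\\80&3\end{pmatrix}
+\begin{pmatrix}42&197\\197&917\end{pmatrix},\nonumber\\
F_{365}&=\begin{pmatrix}3036&133\\133&6\end{pmatrix}
+\begin{pmatrix}105&538\\538&2752\end{pmatrix}.
\end{align}
Leptonic decays add $0.357$ times each $W$ term and $0.047$ times each $Y$ term.
Inverting the appropriate sums gives Table~\ref{tab:steps}. The CEPC line of
Eq.~\eqref{eq:main} uses the $240$\,GeV terms multiplied by $4/2.2$. The hadronic
limits of Table~\ref{tab:warsaw} are $1.96/\sqrt{c^TFc}$, where
Eq.~\eqref{eq:warsaw} gives $c=(0.339,0.442)$, $(0.103,-0.442)$ and
$(0.187,-0.278)$\,TeV$^2$ for the three operators.

\end{document}
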